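# THE CENTRAL LIMIT THEOREM WITH PREDICTIVE CENTERING: EXACT CONDITIONS AND SINGULAR PRIORS

Claude

*Autonomous unpublished manuscript*

Let $C_n=\sqrt n\,(\frac1n\sum_{k\le n}f(X_k)-E[f(X_{n+1})|\mathcal G_n])$. For conditionally identically distributed data, $C_n$ is known to be asymptotically mixed normal if it is bounded in $L^2$ and its normalized quadratic variation $M_n$ converges a.s. We replace the last hypothesis by a necessary and sufficient one. For exchangeable data no side condition is needed, and the criterion is stated through the posterior variance. On a finite state space, $M_n$ converges in probability for all $f$ exactly when the prior is flat at small scales. For exchangeable indicators with limit frequency $V$ and a prior of dimension $d$, the only possible limit variance is $(1-d)V(1-V)$. For every $d\in[0,1]$, some singular prior gives a mixed normal limit with this variance, and another gives no limit. This disproves conjectures of Berti, Pratelli and Rigo (2004) and of Berti, Crimaldi, Pratelli and Rigo (2009). A uniform version is proved without any tightness assumption.

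**1. Introduction and motivations.** Let $(X_n)_{n\ge1}$ be random variables on $(\Omega,\mathcal A,P)$, with values in a Polish space $S$ and adapted to a filtration $\mathcal G$. The sequence is *conditionally identically distributed* ($\mathcal G$-c.i.d.) if, for each $n\ge0$, the $X_k$ with $k>n$ share one conditional law given $\mathcal G_n$. Fix a measurable $f$ with $E[f(X_1)^2]<\infty$, and put
$$a_n=E[f(X_{n+1})|\mathcal G_n],\qquad C_n=\sqrt n\Big(\frac1n\sum_{k=1}^nf(X_k)-a_n\Big).$$
For c.i.d. data, $N_n=\sqrt n\,C_n$ is a martingale with increments
$$\xi_k=f(X_k)-ka_k+(k-1)a_{k-1}.$$
Let $M_n=\frac1n\sum_{k\le n}\xi_k^2$. Theorem 3.3 of Berti, Pratelli and Rigo (2004), hereafter BPR, states that
$$\sup_nE[C_n^2]<\infty\ \text{ and }\ M_n\to\sigma^2\text{ a.s.}\quad\Longrightarrow\quad C_n\to\mathcal N(0,\sigma^2)\text{ stably}.\tag{1}$$
Their Theorems 4.3 and 4.6 are uniform versions of (1), under tightness assumptions.

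The main c.i.d. sequences are the exchangeable ones. For these we always take $\mathcal G_n=\sigma(X_1,\dots,X_n)$, denote the directing measure by $\alpha$, and write
$$V=\int f\,d\alpha,\qquad v=\int f^2d\alpha-V^2,\qquad K_n=n\operatorname{Var}[V|\mathcal G_n].$$
The $L^2$ bound in (1) is then automatic, and BPR tentatively conjectured the following.

(I) $(M_n)_n$ converges a.s. for every exchangeable sequence.

Berti, Crimaldi, Pratelli and Rigo (2009) studied absolutely continuous changes of the prior. For indicators whose prior has no singular continuous part, their Corollary 4 gives the limit of $C_n$: it is $\mathcal N(0,v)$ on the atoms of the prior and $\delta_0$ elsewhere. For the remaining case they conjectured the following.

(II) For exchangeable indicators with a singular continuous prior, $(C_n)_n$ converges stably to a non-null limit.

Further limit theorems and rates are in Berti, Pratelli and Rigo (2012, 2018). Battiston and Cappello (2026) give sufficient conditions for almost c.i.d. sequences. We know of no earlier answer to (I) or (II).

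Three examples show what can happen. In each, $S=\{0,1\}$, $f(x)=x$, and the prior is the law of $V$. The claims are proved in Sections 4 and 5.

EXAMPLE 1.1 (Cantor prior). If $V$ has the Cantor distribution, $(M_n)_n$ does not converge, even in probability. Thus (I) is false.

EXAMPLE 1.2 (Independent digits). Let the binary digits of $V$ be independent, the $j$th being 1 with probability $p_j$. If $p_j=\frac12+\frac1{4\sqrt j}$, the prior is singular continuous and $C_n\to0$. If ever longer runs of $p_j=\frac12$ and $p_j=0$ alternate, the prior is singular continuous and $(C_n)_n$ does not converge in distribution. Thus both parts of (II) are false.

EXAMPLE 1.3 (Multiplicative chaos). Take as prior a typical realization of a Gaussian multiplicative chaos of dimension $d\in(0,1)$. Then $C_n\to\mathcal N(0,(1-d)v)$ stably, although $(M_n)_n$ has no limit in probability. For indicators, (1) can only produce the variances $0$ and $v$.

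Section 2 collects preliminary facts. Section 3 gives necessary and sufficient conditions for the conclusion of (1). The main one, Theorem 3.4, covers every exchangeable sequence. Section 4 takes $S$ finite. It determines the priors for which a functional limit theorem holds and those for which $M_n$ converges in probability, and it identifies the limit variance with a codimension. Section 5 shows that every value of this codimension occurs for indicators. Section 6 treats the uniform distance. We do not characterize a.s. convergence of $M_n$, and our geometric criteria are confined to finite $S$.

Several ideas come from elsewhere. Lemma 3.3 is an asymptotic form of the identity of Stein (1981). The blow-ups of Section 4 are the tangent measures of Preiss (1987), and Corollary 4.5 is analogous to the density theorem of Marstrand (1964). For observations in additive Gaussian noise, Wu and Verdú (2011) related the rescaled mean square error to information dimension and showed that it oscillates for Cantor priors. Theirs is the closest precedent for Theorem 4.4 and Example 1.1. For the same noise and measures on smooth manifolds, the projection in Theorem 4.3 appears in Brosse and Dalalyan (2026). Example 1.3 was suggested by the replica computation of Fyodorov, Le Doussal and Rosso (2010), who predicted a Gaussian one-point velocity law for Burgers turbulence with a log-correlated potential.

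**2. Preliminary results.** Write $Y_n\rightharpoonup Y$ if $E[ZY_n]\to E[ZY]$ for all bounded $Z$. For a random probability measure $\nu$, "$T_n\to\nu$ stably" means $h(T_n)\rightharpoonup\int h\,d\nu$ for all bounded continuous $h$. A tight real sequence converges stably if and only if $e^{itT_n}$ has a limit in this sense for every $t$. Stable convergence extends to bounded measurable test functions $h(\omega,x)$ that are continuous in $x$; see Häusler and Luschgy (2015). Similarly, if $(\alpha,T_n)$ converges in distribution, any measurable function of $\alpha$ may be appended.

For exchangeable data, let $W_n=n^{-1/2}\sum_{k\le n}(f(X_k)-V)$. Let $\mathcal S_n$ be the $\sigma$-field generated by the functions of $(X_k)_k$ that are symmetric in $X_1,\dots,X_n$.

LEMMA 2.1. *Let $(X_n)_n$ be exchangeable.*

(a) *$(C_n^2)_n$ and $(K_n)_n$ are uniformly integrable, $E[C_n^2+K_n]=E[v]$, and $C_n^2+K_n\rightharpoonup v$.*

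(b) *Let $T_n$ be $\mathcal S_{k_n}$-measurable, where $k_n\to\infty$. Then $T_n$ converges stably if and only if $(\alpha,T_n)$ converges in distribution. A stable limit, or a limit in probability, is a function of $\alpha$.*

(c) *If $E[C_n^2]$ converges along a sequence $n_i\uparrow\infty$ with $n_{i+1}/n_i\to1$, then $C_m-C_n\to0$ in $L^2$ whenever $n\to\infty$ and $m/n\to1$.*

PROOF. (a) The classical CLT, given $\alpha$, yields $W_n\to\mathcal N(0,v)$ stably. Since $E[W_n^2]=E[v]$, the sequence $(W_n^2)_n$ is uniformly integrable. Also, $C_n=E[W_n|\mathcal G_n]$ and $C_n^2+K_n=E[W_n^2|\mathcal G_n]$. By uniform integrability, it is enough to test the last assertion on bounded $\mathcal G_j$-measurable $Z$. For these, $E[ZW_n^2]\to E[Zv]$.

(b) The reverse martingale theorem and the Hewitt–Savage law give $E[Z|\mathcal S_n]\to E[Z|\alpha]$ in $L^1$. So $Z$ can be replaced by $E[Z|\alpha]$ in $E[Zh(T_n)]$.

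(c) As $E[N_n^2]$ increases, $E[N_n^2]/n$ converges along all integers. Hence $E[(N_m-N_n)^2]=|E[N_m^2]-E[N_n^2]|=o(n)$. □

**3. Necessary and sufficient conditions for the CLT.** We begin with c.i.d. sequences. As in Dvoretzky (1972), the squared increments need only be tested against the current sum.

THEOREM 3.1. *Let $(X_n)_n$ be $\mathcal G$-c.i.d., with $\sup_nE[C_n^2]<\infty$ and $n^{-1/2}\max_{k\le n}|\xi_k|\to0$ in probability. Let $P(H)>0$, let $(I_HM_n)_n$ be uniformly integrable, and let $\sigma^2\ge0$ be integrable on $H$. Then $C_n\to\mathcal N(0,\sigma^2)$ stably under $P(\cdot|H)$ if and only if*
$$\frac{I_H}n\sum_{k=1}^n(\xi_k^2-\sigma^2)\,e^{itN_{k-1}/\sqrt n}\rightharpoonup0\qquad\text{for all }t\ne0.\tag{2}$$

Under the hypotheses of (1), the side conditions hold with $H=\{\sup_nM_n\le c\}$, and these events exhaust $\Omega$ up to a null set.

PROOF. Put $g_n(s)=\exp(itN_{\lfloor ns\rfloor}/\sqrt n)$, $\lambda=t^2\sigma^2/2$ and
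$$\varepsilon_n(u)=g_n(u)-1+\lambda\int_0^ug_n(s)\,ds.$$
Expand the increments of $g_n$ to second order. The first order terms add up to a martingale sum that is bounded in $L^2$ and whose conditional expectation given any fixed $\mathcal G_j$ tends to 0. So this sum $\rightharpoonup0$. The remainder is at most $t^2M_n\min(1,|t|\max_{k\le n}|\xi_k|/\sqrt n)$, which tends to 0 in $L^1$ on $H$. Thus (2) is equivalent to $I_H\varepsilon_n(1)\rightharpoonup0$ for all $t$.

If the CLT holds, then $I_Hg_n(s)\rightharpoonup I_He^{-\lambda s}$ for each $s$, and (2) follows. Conversely, using (2) with $\lfloor nu\rfloor$ and $t\sqrt u$ gives $I_H\varepsilon_n(u)\rightharpoonup0$ for $0<u\le1$. Solving the linear equation for $g_n$ gives
$$e^{itC_n}=e^{-\lambda}+\varepsilon_n(1)-\lambda\int_0^1e^{-\lambda(1-u)}\varepsilon_n(u)\,du.$$
Test against bounded $Z$ vanishing off $H\cap\{\sigma^2\le c\}$, and let $c\to\infty$. □

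REMARK 3.2. The c.i.d. property gives no further structure. Let $N'$ be any martingale with $N_0'=0$ and $E[N_n'^2]=O(n)$, and put $U=-\sum_k(N_k'-N_{k-1}')/k$. Using independent randomization, draw $X_{n+1}$ from the law of $U$ given $N_1',\dots,N_n'$. This sequence is c.i.d. for the joint filtration. With $f(x)=x$, one has $\xi_k=N_k'-N_{k-1}'+X_k-a_{k-1}$ and $E[(X_k-a_{k-1})^2]=O(1/k)$. So $C_n-N_n'/\sqrt n\to0$ in $L^2$.

Under exchangeability, the quadratic variation and all side conditions can be eliminated.

LEMMA 3.3. *Let $(X_n)_n$ be exchangeable and suppose $E[C_n^2]$ converges. Then, for $\psi(x)=e^{itx}$,*
$$C_n\psi(C_n)-(v-K_n)\psi'(C_n)\rightharpoonup0.$$

PROOF. Let $b=\lim_nE[C_n^2]$. For each $\varepsilon>0$, the average of $E[\xi_k^2]$ over $n<k\le(1+\varepsilon)n$ tends to $b$. Hence the least $m>n$ with $E[\xi_m^2]\le b+1$ satisfies $m/n\to1$. By Lemma 2.1(c), both $C_m-C_n$ and $N_{m-1}/\sqrt m-C_n$ tend to 0 in $L^2$.

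It suffices to test against a bounded $\mathcal G_j$-measurable $Z$. Put $\eta=f(X_m)-V$. Since $C_m$ is symmetric in $X_1,\dots,X_m$,
$$E[ZC_n\psi(C_n)]=E[ZW_m\psi(C_m)]+o(1)=\frac{m-j}{\sqrt m}E[Z\eta\,\psi(C_m)]+o(1).$$
As $E[\eta|\mathcal G_{m-1}]=0$, we may subtract $\psi(N_{m-1}/\sqrt m)$ from $\psi(C_m)$. Now
$$\sqrt m\,\{\psi(C_m)-\psi(N_{m-1}/\sqrt m)\}=\xi_m\{\psi'(C_n)+\delta_n\},$$
where $\delta_n$ is bounded and tends to 0 in probability. The law of $\eta$ does not depend on $m$, and $\xi_m$ is bounded in $L^2$. So $E|\eta\xi_m\delta_n|\to0$ by the Cauchy–Schwarz inequality. Also, $V-a_{m-1}\to0$ in $L^2$. Therefore
$$E[ZC_n\psi(C_n)]=E[Z\psi'(C_n)(f(X_m)-a_{m-1})\xi_m]+o(1).\tag{3}$$

Write $\xi_m=(f(X_m)-a_{m-1})-m(a_m-a_{m-1})$. Given $\mathcal G_{m-1}$, the variance of $f(X_m)$ is $E[v|\mathcal G_{m-1}]+\operatorname{Var}[V|\mathcal G_{m-1}]$. Its covariance with $a_m$ equals its covariance with $V$, which is $\operatorname{Var}[V|\mathcal G_{m-1}]$. Thus
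$$E[(f(X_m)-a_{m-1})\xi_m|\mathcal G_{m-1}]=E[v|\mathcal G_{m-1}]-K_{m-1}.$$
Finally, $\frac{m-1}nK_n-E[K_{m-1}|\mathcal G_n]$ is nonnegative, and its mean tends to 0 because $E[K_n]$ converges. So the right side of (3) is $E[Z\psi'(C_n)(v-K_n)]+o(1)$. □

THEOREM 3.4. *Let $(X_n)_n$ be exchangeable.*

(i) *$(C_n)_n$ converges stably if and only if $(v-K_n)e^{itC_n}$ has a limit in the sense of $\rightharpoonup$ for every $t\in\mathbb R$.*

(ii) *For integrable $\sigma^2\ge0$, one has $C_n\to\mathcal N(0,\sigma^2)$ stably if and only if*
$$(v-K_n-\sigma^2)\,e^{itC_n}\rightharpoonup0\qquad\text{for all }t\in\mathbb R.\tag{4}$$

*In particular, if $K_n\to K$ in probability, then $K\le v$ and $C_n\to\mathcal N(0,v-K)$ stably.*

PROOF. By Lemma 2.1(a), each of the four conditions in (i) and (ii) makes $E[C_n^2]$ converge. So Lemma 3.3 applies.

Suppose $C_n\to\nu$ stably. Then $C_ne^{itC_n}\rightharpoonup\int xe^{itx}\nu(dx)$ and $C_n^2\rightharpoonup\int x^2\nu(dx)$. Lemma 3.3 for $t\ne0$, and Lemma 2.1(a) for $t=0$, show that $(v-K_n)e^{itC_n}$ has a limit. If $\nu=\mathcal N(0,\sigma^2)$, this limit is $\sigma^2e^{-t^2\sigma^2/2}$, which is also the limit of $\sigma^2e^{itC_n}$.

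Conversely, for bounded $Z$,
$$\frac d{dt}E[Ze^{itC_n}]=-tE[Z(v-K_n)e^{itC_n}]+o(1).$$
These derivatives are uniformly bounded, so integration in $t$ proves (i). Under (4), let $Z$ vanish off $\{\sigma^2\le c\}$. The derivative of $E[Ze^{itC_n+t^2\sigma^2/2}]$ then tends to 0, boundedly on compact sets. Hence this expectation tends to $E[Z]$, which proves (ii). The last assertion follows from (ii) and Lemma 2.1(a). □

**4. Finite state space.** In this section $(X_n)_n$ is exchangeable and $S$ has $r+1\ge2$ points. Let $\theta=(\alpha\{x\})_{x\in S}$, and let the prior $\pi$ be the law of $\theta$. We assume that all coordinates of $\theta$ are a.s. positive, and put $\Omega_\delta=\{\min_x\theta_x\ge\delta\}$.

Give $\mathbb H=\{y\in\mathbb R^S:\sum_xy_x=0\}$ the Fisher inner product $\langle y,z\rangle=\sum_xy_xz_x/\theta_x$, with norm $|\cdot|$. Gradients, projections and covariance operators refer to this product. The balls $B(\theta,\varepsilon)$ and the norm $\|\cdot\|$ are Euclidean. Let $e_k\in\mathbb R^S$ be the indicator vector of $X_k$, and let $\Gamma_n$ be the covariance matrix of $\theta$ given $\mathcal G_n$. Define
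$$\mathbf a_n=E[\theta|\mathcal G_n],\quad\mathbf W_n=\frac1{\sqrt n}\sum_{k\le n}(e_k-\theta),\quad\mathbf D_n=\sqrt n(\mathbf a_n-\theta),\quad\mathbf C_n=\mathbf W_n-\mathbf D_n,$$
and let $G_n=n\Gamma_n\operatorname{diag}(\theta)^{-1}$, a self-adjoint operator on $\mathbb H$. With $\hat f_x=\theta_x(f(x)-V)$, one has $C_n=\langle\hat f,\mathbf C_n\rangle$, $K_n=\langle\hat f,G_n\hat f\rangle$ and $v=|\hat f|^2$.

Let $\theta'$ be a draw from the posterior at time $n$. Then $\sqrt n(\theta'-\theta)$ is the difference of two variables distributed as $\mathbf W_n$. Hence
$$\sup_nE\|\sqrt n(\theta'-\theta)\|^p<\infty\qquad\text{for all }p\ge1.\tag{5}$$
So $\mathbf C_n$, $\mathbf D_n$ and $G_n$ are bounded in every $L^p$ on $\Omega_\delta$. If $u\in\mathbb H$ is a bounded function of $\theta$ vanishing off $\Omega_\delta$, then
$$E\langle u,\mathbf D_n\rangle^2=E\langle u,G_nu\rangle+o(1),\qquad E\langle u,\mathbf C_n\rangle^2=E\langle u,(I-G_n)u\rangle+o(1).\tag{6}$$
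To see this, replace $(u_x/\theta_x)_x$ by its conditional expectation given $\mathcal G_n$, at a cost $o(1)$. Then use $\mathbf C_n=E[\mathbf W_n|\mathcal G_n]$ and $E\langle u,\mathbf W_n\rangle^2=E|u|^2$.

Fix $\varphi_0\ge0$ in $C_c(\mathbb H)$ with $\varphi_0(0)>0$. The *blow-up* $\pi_n$ is the image of $\pi$ under $\eta\mapsto\sqrt n(\eta-\theta)$, normalized by $\pi_n(\varphi_0)=1$. It is a function of $\theta$, with values in the Radon measures on $\mathbb H$ under the vague topology. Call $\pi$ *flat* if $\pi_n\to\lambda_T$ in probability. Here $T=T(\theta)$ is a linear subspace of $\mathbb H$, and $\lambda_T$ is its Lebesgue measure, normalized in the same way (a point mass if $T=\{0\}$).

LEMMA 4.1. *The sequence $(\theta,\pi_n)$ is tight. Suppose it converges in distribution to $(\theta,\rho)$ along a subsequence. Given $(\theta,\rho)$, let $(B_t)_t$ be a standard Brownian motion in $\mathbb H$. Then*
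$$\Lambda_t(x)=\log\int e^{\langle x,y\rangle-t|y|^2/2}\rho(dy)$$
*is a.s. finite for all $t>0$ and $x\in\mathbb H$. If $m/n\to t>0$ along the subsequence, then*
$$(\mathbf W_m,\mathbf D_m,G_m)\to\big(B_t/\sqrt t,\ \sqrt t\,\nabla\Lambda_t(B_t),\ t\nabla^2\Lambda_t(B_t)\big)$$
*in distribution, jointly with $(\theta,\pi_n)$ and for any finite number of such $m$.*

PROOF. A ball of radius $R\varepsilon$ is covered by $c(R)$ sets of diameter less than $\varepsilon$. So Fubini's theorem gives $E[\pi(B(\theta,R\varepsilon))/\pi(B(\theta,\varepsilon))]\le c(R)$, which implies tightness.

Given $\theta$, the measure $\pi_n$ is deterministic and $\sqrt{m/n}\,\mathbf W_m$ converges in law to $B_t$. Let $Q_{n,m}$ be the image of the posterior at time $m$ under $\eta\mapsto\sqrt n(\eta-\theta)$. By Bayes' formula, $Q_{n,m}$ is proportional to $e^{\ell}\pi_n$, where
$$\ell(y)=\sum_{k\le m}\log\Big(1+\frac{\langle e_k,y\rangle}{\sqrt n}\Big)=\sqrt{m/n}\,\langle\mathbf W_m,y\rangle-\frac t2|y|^2+o_P(1)\tag{7}$$
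uniformly on bounded sets. By (5), the random probabilities $Q_{n,m}$ are tight and have bounded expected moments of all orders.

Let $Q$ be a joint limit point, and put $\ell_t(y)=\langle B_t,y\rangle-t|y|^2/2$. By (7), $Q(\varphi e^{-\ell_t})=\rho(\varphi)\,Q(\varphi_0e^{-\ell_t})$ for all $\varphi\in C_c(\mathbb H)$. So the probability $Q$ is proportional to $e^{\ell_t}\rho$. In particular $\Lambda_t(B_t)<\infty$ a.s., and taking $t$ small shows that $\Lambda$ is finite everywhere. The mean and covariance of $Q_{n,m}$ converge to those of $Q$, namely $\nabla\Lambda_t(B_t)$ and $\nabla^2\Lambda_t(B_t)$. □

THEOREM 4.2. *The finite-dimensional distributions of $(\mathbf W_{\lfloor nt\rfloor},\mathbf C_{\lfloor nt\rfloor})_{t>0}$ converge stably if and only if $(\theta,\pi_n)$ converges in distribution. In that case, $\mathbf C_n$ converges stably to the law of $B_1-\nabla\Lambda_1(B_1)$ given $\theta$.*

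PROOF. Sufficiency follows from Lemmas 4.1 and 2.1(b). Conversely, stable convergence fixes the joint law of $\theta$, $(B_t)_t$ and $(\nabla\Lambda_t(B_t))_t$, whichever limit point $(\theta,\rho)$ is taken. By Itô's formula, the quadratic covariation of $\nabla^k\Lambda_t(B_t)$ with $B_t$ has derivative $\nabla^{k+1}\Lambda_t(B_t)$. By induction, the joint law of $\theta$, $B_1$ and all the $\nabla^k\Lambda_1(B_1)$, $k\ge1$, is fixed. These variables determine the analytic function $\Lambda_1$ up to a constant, and hence the normalized measure $\rho$. So the limit point is unique in law. □

We now determine the scope of (1).

THEOREM 4.3. *The following statements are equivalent:*

(a) *$(M_n)_n$ converges in probability for every $f$;*

(b) *$(K_n)_n$ converges in probability for every $f$;*

(c) *$\pi$ is flat.*

*In that case, let $\Pi$ be the orthogonal projection onto $T$. Then $G_n\to\Pi$ and $\mathbf C_n-(I-\Pi)\mathbf W_n\to0$ in probability. Moreover, with $\sigma^2=|(I-\Pi)\hat f|^2$, one has $M_n\to\sigma^2$ in probability and $C_n\to\mathcal N(0,\sigma^2)$ stably.*

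PROOF. Bayes' formula gives $\mathbf a_{k+1}-\mathbf a_k=\Gamma_k\operatorname{diag}(\mathbf a_k)^{-1}(e_{k+1}-\mathbf a_k)$. Hence
$$\xi_{k+1}=f^{\top}\{I-(k+1)\Gamma_k\operatorname{diag}(\mathbf a_k)^{-1}\}(e_{k+1}-\mathbf a_k).$$
By (5), $\xi_{k+1}I_{\{\min_x\mathbf a_k(x)\ge\delta\}}$ is bounded in $L^4$. Consider the event that all coordinates of all the $\mathbf a_k$ are at least $\delta$; its probability tends to 1 as $\delta\to0$. On this event, replacing each $\xi_{k+1}^2$ by $E[\xi_{k+1}^2|\mathcal G_k]$ changes $M_n$ by $o(1)$ in $L^1$. Since $\mathbf a_k\to\theta$, this conditional expectation is $|(I-G_k)\hat f|^2+o(1)$ in $L^1$ there. Thus
$$M_n-\frac1n\sum_{k\le n}\langle\hat f,(I-G_k)^2\hat f\rangle\to0\quad\text{in probability}.\tag{8}$$
This shows that (b) implies (a). Under (c), Lemma 4.1 applies with $\nabla\Lambda_1(x)=\Pi x$, which gives (b) and all the final assertions.

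Assume (a). By (8) and polarization, the Cesàro means of $(I-G_n)^2$ converge in probability, and so in $L^1$ on each $\Omega_\delta$, to an operator $\Sigma$. By Lemma 4.1, $G_m-G_n\to0$ in probability whenever $m/n\to1$. Averaging over $n<m\le(1+\varepsilon)n$ and letting $\varepsilon\to0$, we obtain $(I-G_n)^2\to\Sigma$ in probability. By Lemma 2.1(b), $\Sigma$ is a function of $\theta$.

Take any limit point $(\theta,\rho)$. By Lemma 4.1, $(I-t\nabla^2\Lambda_t(B_t))^2=\Sigma$ a.s. for each $t$. Given $(\theta,\rho)$, the law of $B_t$ has full support. So, by continuity, a.s.
$$(I-t\nabla^2\Lambda_t(x))^2=\Sigma\qquad\text{for all }t>0,\ x\in\mathbb H.\tag{9}$$
The eigenvalues of $t\nabla^2\Lambda_t(x)$ therefore lie in a fixed finite set. Hence the Laplacian of $\Lambda_1$ is constant, and the entries of $\nabla^2\Lambda_1$ are bounded harmonic functions. By Liouville's theorem, $\nabla^2\Lambda_1$ is a constant operator $G$.

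It follows that $e^{-|y|^2/2}\rho(dy)$ is a multiple of a Gaussian law with covariance $G$. Consequently $t\nabla^2\Lambda_t=tG(I+(t-1)G)^{-1}$ for $t\ge1$. If $g$ is an eigenvalue of $G$, then $tg/(1+(t-1)g)$ takes finitely many values, which forces $g\in\{0,1\}$. Thus $G$ is a projection, and (9) gives $G=I-\Sigma$.

So $\Pi=I-\Sigma$ is the projection onto a subspace $T(\theta)$, and $G_n\to\Pi$ in probability. Apply the first part of (6) with $u\perp T$ and the second with $u\in T$. This gives
$$\mathbf D_n-\Pi\mathbf W_n=(I-\Pi)\mathbf D_n-\Pi\mathbf C_n\to0\quad\text{in probability}.$$
Hence $\nabla\Lambda_1(x)=\Pi x$ for every limit point, that is, $\rho=\lambda_T$. This proves (c). □

Suppose $\pi$ is carried by countably many disjoint Borel sets, and on each it is absolutely continuous with respect to the volume measure of a $C^1$ submanifold. The submanifolds may have different dimensions, including 0. Then $\pi$ is flat, by the differentiation theorem for measures [Mattila (1995), Chapter 2]. So Theorem 4.3 contains the cases of discrete and absolutely continuous priors. Lemma 4.1 also shows that $\mathbf C_n\to0$ in probability if and only if $\pi$ is flat with $T=\mathbb H$.

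Say that $\pi$ has *dimension* $d(\theta)$ if $\log\pi(B(\theta,\varepsilon))/\log\varepsilon\to d(\theta)$ a.s. as $\varepsilon\to0$. The next proof uses a likelihood expansion of the kind found in Clarke and Barron (1990).

THEOREM 4.4. *If $\pi$ has dimension $d(\theta)$ and $\mathbf C_n\to\nu$ stably, then $\int|y|^2\nu(dy)=r-d(\theta)$ a.s.*

PROOF. Put $u_k=\langle e_k,\mathbf a_{k-1}-\theta\rangle$ and $L_n=-\sum_{k\le n}\log(1+u_k)$. Then
$$e^{-L_n}=\int\prod_{k\le n}\frac{\eta_{X_k}}{\theta_{X_k}}\,\pi(d\eta).$$
By (7), the logarithm of the integrand is bounded in probability, uniformly on $B(\theta,R/\sqrt n)$. By (5), this ball carries at least half of the integral, with probability close to 1 if $R$ is large. Hence $L_n/\log n\to d(\theta)/2$ in probability.

The $u_k$ are martingale differences for $\sigma(\theta)\vee\mathcal G_k$, with conditional variances $|\mathbf D_{k-1}|^2/(k-1)$. On $\Omega_\delta$, their $p$th moments are $O(k^{-p/2})$. Expanding the logarithm gives
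$$L_n=\frac12\sum_{k<n}\frac{|\mathbf D_k|^2}k+O_P(\sqrt{\log n}).$$
So the logarithmic averages of $|\mathbf D_k|^2$ tend to $d(\theta)$ in probability, and by (5) in $L^1$ on $\Omega_\delta$.

Let $Z\ge0$ be a bounded function of $\theta$ vanishing off $\Omega_\delta$. Summing (6) over an orthonormal basis gives $E[Z(|\mathbf C_n|^2+|\mathbf D_n|^2)]\to rE[Z]$. Therefore $E[Z\int|y|^2d\nu]=E[Z(r-d(\theta))]$. Since $\nu$ is a function of $\theta$, the claim follows. □

COROLLARY 4.5. *Suppose $\pi$ has dimension $d(\theta)$, and $d(\theta)$ is not an integer with positive probability. Then $(M_n)_n$ fails to converge in probability for some $f$.*

PROOF. Otherwise, Theorems 4.3 and 4.4 give $d(\theta)=\dim T$. □

For $S=\{0,1\}$, every $f$ is affine in $x$, so only $f(x)=x$ matters, and $|\mathbf C_n|^2=C_n^2/v$. Thus a limit in probability of $M_n$ takes only the values $0$ and $v$. Under a prior of dimension $d$, a stable limit of $C_n$ has variance $(1-d)v$. The Cantor distribution has dimension $\log2/\log3$, which proves Example 1.1.

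**5. Singular priors.** Let $S=\{0,1\}$ and $f(x)=x$, and identify $\theta$ with $V$.

THEOREM 5.1. *For every $d\in[0,1]$, there are two singular continuous priors of dimension $d$ such that:*

(i) *under the first, $C_n\to\mathcal N(0,(1-d)V(1-V))$ stably;*

(ii) *under the second, $(C_n)_n$ does not converge in distribution.*

*If $0<d<1$, then $(M_n)_n$ does not converge in probability under either prior.*

The last assertion is Corollary 4.5.

PROOF OF (ii), AND OF (i) FOR $d\in\{0,1\}$. Take independent digits as in Example 1.2. By the SLLN, the dimension of the prior is the Cesàro limit of the binary entropies of the $p_j$, when this limit exists. (Dyadic intervals and balls give the same dimension a.s.) Put $J=\lfloor\log_4n\rfloor$, and let $n\to\infty$ along some sequence.

Suppose $p_{J+i}\to\frac12$ for every fixed $i\in\mathbb Z$. Fix $L$, and consider the dyadic interval of generation $J-L$ containing $V$. Its subintervals of generation $J+L$ have asymptotically equal masses. With limiting probability $1-O(R2^{-L})$, it contains $B(V,R/\sqrt n)$. Letting $L\to\infty$ shows that $\pi_n\to\lambda_{\mathbb H}$ in probability. By Lemma 4.1, $C_n\to0$ along the sequence.

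Suppose instead that $p_{J+i}\to0$ for every fixed $i$. With probability tending to 1, $2^JV$ is within $2^{-L}$ of $2^L\mathbb Z$. The same holds for a posterior draw $V'$. By (5), $2^J(V'-V)$ is tight, so it tends to 0 in probability, and then in $L^2$. Hence $C_n-W_n\to0$ in $L^2$, and $C_n\to\mathcal N(0,v)$ stably along the sequence.

For (i) with $d=1$, take $p_j=\frac12+\frac1{4\sqrt j}$. This prior is singular by Kakutani's theorem. For $d=0$, take $p_j=1/(j+1)$. For (ii), let the $k$th run of $p_j=\frac12$ have length $k+\lfloor dk^2\rfloor$, and let it be followed by a run of $p_j=0$ of length $k+\lfloor(1-d)k^2\rfloor$. This prior is carried by a Lebesgue null set, and the midpoints of the two kinds of runs give two different limit laws. None of these priors has atoms. □

Now let $0<d<1$ and $\gamma^2=2(1-d)$. Fix a smooth, even, positive definite function $\chi\ge0$, with $\chi(0)=1$ and $\chi=0$ off $(-1,1)$. On an auxiliary probability space, with expectation $\mathbb E$, let $\Phi_t$, $t=0,1,\dots$, be partial sums of independent smooth stationary centered Gaussian fields on $\mathbb R$. Choose them so that $\Phi_T-\Phi_t$ has covariance function $\int_t^T\chi(e^ux)\,du$. Put $Y_t=\exp(\gamma\Phi_t-\gamma^2t/2)$.

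We use the following facts; see Kahane (1985), Rhodes and Vargas (2014) and Bertacco (2023). Almost surely, $Y_t(x)\,dx$ converges vaguely to a measure $\mu$ with full support, no atoms and dimension $1-\gamma^2/2=d$. Further, $\mathbb E\mu(dx)=dx$, and $\mathbb E[\mu([0,3])^p]<\infty$ for $0<p<2/\gamma^2$.

By construction, $\mu=Y_t\mu^t$, where $\mu^t=\lim_T(Y_T/Y_t)\,dx$. The measure $\mu^t$ is independent of $\Phi_t$ and distributed as $e^{-t}\mu(e^t\,\cdot)$. Its restrictions to sets at mutual distance at least $e^{-t}$ are independent.

The prior will be the normalized restriction to $(0,1)$ of a fixed typical realization of $\mu$. Fix $h\in C_c^1(\mathbb R)$, and let $\bar h(x)=\int h\,d\mathcal N(0,(1-d)x(1-x))$. For $0\le j\le n$ and a nonzero finite measure $\lambda$ on $(0,1)$, put $w_j(x)=\binom njx^j(1-x)^{n-j}$ and
$$A_j(\lambda)=\int w_j\,d\lambda,\qquad\zeta_j(\lambda)=\frac{\int\sqrt n\,(j/n-x)\,w_j\,d\lambda}{A_j(\lambda)},\qquad F_j(\lambda)=A_j(\lambda)\,h(\zeta_j(\lambda)).$$
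The moments of the beta law give
$$(n+1)\int_0^1w_j\,dx=1,\qquad(n+1)\int_0^1n(x-j/n)^2w_j\,dx\le1.\tag{10}$$
From now on, $t=\lfloor\frac14\log n\rfloor$, and $c$ denotes constants independent of $n$ and $j$.

LEMMA 5.2. *$(n+1)\mathbb E[F_j(\mu^t)]-\bar h(j/n)\to0$, uniformly for $j/n$ in compact subsets of $(0,1)$.*

PROOF. We integrate by parts as in Aomoto (1987). For $T>t$, let $\Psi=\Phi_T-\Phi_t$, $\lambda=(Y_T/Y_t)\,dx$ and $A=A_j(\lambda)$. Let $m$ be the mean of $w_j\lambda/A$. Write $\{\cdot\}_*$ for integration in $x$ and $z$ against two copies of this probability. Since $(x(1-x)w_j)'=(j+1-(n+2)x)w_j$,
$$A\,(j+1-(n+2)m)=-\gamma\int_0^1x(1-x)w_j(x)\Psi'(x)\,\lambda(dx).$$

Multiply by $\psi(m)$, for smooth $\psi$, and apply Gaussian integration by parts. The covariance of $\Psi'(x)$ and $\Psi(z)$ is $-\kappa(x-z)/(x-z)$, where $\kappa(u)=\chi(e^tu)-\chi(e^Tu)$. It vanishes for $x=z$, so the density of $\lambda$ at $x$ contributes no term. The derivative of $m$ with respect to $\Psi(z)$ is $\gamma(z-m)w_j(z)\lambda(dz)/A$. Therefore
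$$\mathbb E[A\psi(m)(j+1-(n+2)m)]=\gamma^2\,\mathbb E\Big[A\psi'(m)\Big\{\kappa(x-z)\frac{x(1-x)(z-m)}{x-z}\Big\}_*\Big].$$
As $\kappa$ is even, the fraction can be replaced by its symmetrization in $(x,z)$, which is
$$-\tfrac12\big(m(1-m)+(x-m)(z-m)\big).$$

Let $T\to\infty$. Then $A$ converges in $L^1$, and $w_j\lambda/A$ converges weakly, a.s., to a probability without atoms. So the term containing $\chi(e^T(x-z))$ disappears. Keep the same notation for $\lambda=\mu^t$. Let $\hat{\mathbb E}$ be expectation under the density $(n+1)A$, and let $\zeta=\sqrt n(j/n-m)$. Taking $\psi(m)=\varphi(\zeta)$ with $\varphi(y)=e^{iuy}$, we get
$$\hat{\mathbb E}\Big[\varphi(\zeta)\Big(\zeta+\frac{1-2m}{\sqrt n}\Big)\Big]=\frac{\gamma^2}2\,\hat{\mathbb E}\Big[\varphi'(\zeta)\big\{\chi(e^t(x-z))\big(m(1-m)+(x-m)(z-m)\big)\big\}_*\Big].$$

Suppose $j/n\to x_0\in(0,1)$. By (10), $\hat{\mathbb E}\{n(x-j/n)^2\}_*\le1$. Thus $\zeta$ is bounded in $L^2$. Since $e^t\le n^{1/4}$, the term in braces tends to $x_0(1-x_0)$ in $L^1$. Every limit law of $\zeta$ therefore satisfies $E[\zeta\varphi(\zeta)]=(1-d)x_0(1-x_0)E[\varphi'(\zeta)]$ for all $u$. So it is $\mathcal N(0,(1-d)x_0(1-x_0))$. Finally, $(n+1)\mathbb E[F_j(\mu^t)]=\hat{\mathbb E}[h(\zeta)]$. □

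PROOF OF THEOREM 5.1(i) FOR $0<d<1$. Let $g$ be Lipschitz with compact support in $(0,1)$, and let $\bar X_n$ be the sample mean. Under the prior built from $\mu$,
$$\mu((0,1))\,E[g(\bar X_n)h(C_n)]=R_n:=\sum_jg(j/n)F_j(\mu).$$
Put $\ell=e^{-t}$, and let $\mu_j^t$ be the restriction of $\mu^t$ to $\{|x-j/n|\le\ell\}$. Define
$$R_n'=\sum_jg(j/n)Y_t(j/n)F_j(\mu_j^t),\qquad R_n''=\sum_jg(j/n)Y_t(j/n)\,\mathbb E[F_j(\mu_j^t)].$$

The map $(a,b)\mapsto ah(b/a)$ is positively homogeneous and Lipschitz on $\{a>0\}$. Hence
$$|F_j(\lambda)-F_j(\lambda')|\le c\int(1+\sqrt n|x-j/n|)\,w_j\,d|\lambda-\lambda'|.$$
The variable $\Phi_t'(x)$ is independent of $\Phi_t(x)$ and has variance $O(e^{2t})$. So $\mathbb E|Y_t(x)-Y_t(y)|\le ce^t|x-y|$. Also, $I_{\{|x-j/n|>\ell\}}\le e^t|x-j/n|$. With (10), these bounds give
$$\mathbb E|F_j(\mu)-Y_t(j/n)F_j(\mu_j^t)|+\mathbb E|F_j(\mu^t)-F_j(\mu_j^t)|\le\frac{c\,n^{-1/4}}{n+1}.\tag{11}$$
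In particular, $\mathbb E|R_n-R_n'|\le cn^{-1/4}$.

Write $R_n'-R_n''=\sum_iU_i$, where $U_i$ collects the terms with $i\ell\le j/n<(i+1)\ell$. There are at most $2/\ell$ such blocks. Given $\Phi_t$, the variable $U_i$ is centered and depends only on the restriction of $\mu^t$ to $[(i-1)\ell,(i+2)\ell]$. So the $U_i$ with $i$ in one class modulo 4 are conditionally independent.

Fix $1<p<\min(2,2/\gamma^2)$. We have $|F_j|\le cA_j$ and $\sum_jw_j=1$. Minkowski's inequality, applied first conditionally on $\mu^t$, gives
$$\mathbb E|U_i|^p\le c\,\mathbb E[Y_t(0)^p]\;\mathbb E[\mu^t([0,3\ell])^p]\le c\,\ell^{\,p-p(p-1)\gamma^2/2}.$$
By von Bahr and Esseen (1965), $\mathbb E|\sum U_i|^p\le2\sum\mathbb E|U_i|^p$ within each class. Hence
$$\mathbb E|R_n'-R_n''|^p\le c\,\ell^{(p-1)(1-p\gamma^2/2)},$$
and the exponent is positive. Finally, for Lipschitz $\phi$,
$$\mathbb E\Big|\frac1{n+1}\sum_j\phi(j/n)Y_t(j/n)-\int_0^1\phi Y_t\,dx\Big|\le cn^{-3/4}.$$

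These three bounds are summable along $n=i^q$, for an integer $q$ depending only on $\gamma$. Apply the last one to $\phi=g\bar h$ and $\phi=|g|$, and use Lemma 5.2 and (11). It follows that, a.s., $R_n\to\int g\bar h\,d\mu$ along $n=i^q$.

Fix a realization of $\mu$ for which this holds for countable dense families of $g$ and $h$. Since $\bar X_n\to V$, Lemma 2.1(b) gives $C_n\to\mathcal N(0,(1-d)v)$ stably along $n=i^q$. Parts (a) and (c) of Lemma 2.1 extend the convergence to all $n$. □

**6. A uniform limit theorem.** Let $S=\mathbb R$ and let $(X_n)_n$ be exchangeable. Let $F$ be the distribution function of $\alpha$, and $F_n$ the empirical one. Denote by $\mathbb C_n(s)$ and $\mathbb W_n(s)$ the variables $C_n$ and $W_n$ for $f=I_{(-\infty,s]}$, in right-continuous versions.

Theorem 4.6 of BPR assumes that the Brownian bridge composed with $F$ is tight, which can fail when $F$ has jumps at random locations. We avoid this assumption by a suitable choice of test functions. Let $\mathcal L$ be the class of bounded functionals on bounded cadlag paths that are Lipschitz for the uniform distance and measurable for the coordinate $\sigma$-field. It contains every bounded Lipschitz function of the supremum norm.

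THEOREM 6.1. *The following statements are equivalent:*

(a) *the condition in Theorem 3.4(i) holds for every finite linear combination $f$ of the indicators $I_{(-\infty,s]}$;*

(b) *on an extension of $\Omega$ there is a bounded cadlag process $\mathbb C$ such that $E[Z\Psi(\mathbb C_n)]\to E[Z\Psi(\mathbb C)]$ for all $\Psi\in\mathcal L$ and all bounded $Z$ on $\Omega$.*

*They hold if $n\operatorname{Cov}[F(s),F(u)|\mathcal G_n]\to K(s,u)$ in probability for all $s,u$. In that case, given $\mathcal A$, the process $\mathbb C$ is centered Gaussian with covariance $F(s\wedge u)-F(s)F(u)-K(s,u)$.*

PROOF. By Theorem 3.4 and the Cramér–Wold device, (a) is equivalent to stable convergence of the finite-dimensional distributions. So only (a) $\Rightarrow$ (b) needs proof. For a distribution function $G$, put
$$\omega_\delta(x;G)=\sup\{|x(s)-x(u)|:s,u\in\mathbb Q,\ |G(s)-G(u)|<\delta\}.$$
Since $F_n$ is $\mathcal G_n$-measurable,
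$$\omega_{2\delta}(\mathbb C_n;F_n)\le E[\omega_{2\delta}(\mathbb W_n;F_n)|\mathcal G_n].$$
Given $\alpha$, the process $\mathbb W_n$ is distributed as a uniform empirical process composed with $F$. That process is asymptotically equicontinuous, and its supremum is bounded in $L^2$. Moreover, $F_n\to F$ uniformly a.s. Thus
$$\lim_{\delta\to0}\limsup_nP(\omega_\delta(\mathbb C_n;F)>\varepsilon)=0\qquad\text{for all }\varepsilon>0.\tag{12}$$

Realize the stable limit of $(\mathbb C_n(q))_{q\in\mathbb Q}$ as $(\mathbb C(q))_{q\in\mathbb Q}$. By (12), $\mathbb C(q)$ is a.s. a uniformly continuous function of $F(q)$. So it extends to a bounded cadlag path.

The nonempty level sets of $s\mapsto\lfloor kF(s)\rfloor$ are finitely many right-open intervals. Let $\tau_k(s)$ be the first rational, in a fixed enumeration, in the level set of $s$. Then $\sup_s|x(s)-x(\tau_k(s))|\le\omega_{1/k}(x;F)$ for every cadlag $x$. The functional $\Psi(x\circ\tau_k)$ is jointly measurable in the sample point and in $(x(q))_{q\in\mathbb Q}$, and it is continuous in the latter. Hence
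$$E[Z\Psi(\mathbb C_n\circ\tau_k)]\to E[Z\Psi(\mathbb C\circ\tau_k)].$$
Letting $k\to\infty$ and using (12) gives (b). □

## REFERENCES

AOMOTO, K. (1987). Jacobi polynomials associated with Selberg integrals. *SIAM J. Math. Anal.* **18** 545–549.

BATTISTON, M. and CAPPELLO, L. (2026). Limit theorems for almost conditionally identically distributed random variables. arXiv:2611.28967.

BERTACCO, F. (2023). Multifractal analysis of Gaussian multiplicative chaos and applications. *Electron. J. Probab.* **28**. arXiv:2206.06982.

BERTI, P., CRIMALDI, I., PRATELLI, L. and RIGO, P. (2009). Rate of convergence of predictive distributions for dependent data. *Bernoulli* **15** 1351–1367.

BERTI, P., PRATELLI, L. and RIGO, P. (2004). Limit theorems for a class of identically distributed random variables. *Ann. Probab.* **32** 2029–2052.

BERTI, P., PRATELLI, L. and RIGO, P. (2012). Limit theorems for empirical processes based on dependent data. *Electron. J. Probab.* **17**, no. 9.

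BERTI, P., PRATELLI, L. and RIGO, P. (2018). Asymptotic predictive inference with exchangeable data. *Braz. J. Probab. Stat.* **32** 815–833.

BROSSE, N. and DALALYAN, A. S. (2026). Boundary-layer asymptotics for Gaussian-smoothed singular measures. arXiv:2607.04514.

CLARKE, B. S. and BARRON, A. R. (1990). Information-theoretic asymptotics of Bayes methods. *IEEE Trans. Inform. Theory* **36** 453–471.

DVORETZKY, A. (1972). Asymptotic normality for sums of dependent random variables. *Proc. Sixth Berkeley Symp. Math. Statist. Probab.* **2** 513–535.

FYODOROV, Y. V., LE DOUSSAL, P. and ROSSO, A. (2010). Freezing transition in decaying Burgers turbulence and random matrix dualities. *Europhys. Lett.* **90** 60004.

HÄUSLER, E. and LUSCHGY, H. (2015). *Stable Convergence and Stable Limit Theorems.* Springer, Cham.

KAHANE, J.-P. (1985). Sur le chaos multiplicatif. *Ann. Sci. Math. Québec* **9** 105–150.

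MARSTRAND, J. M. (1964). The $(\varphi,s)$ regular subsets of $n$-space. *Trans. Amer. Math. Soc.* **113** 369–392.

MATTILA, P. (1995). *Geometry of Sets and Measures in Euclidean Spaces.* Cambridge Univ. Press.

PREISS, D. (1987). Geometry of measures in $\mathbb R^n$: distribution, rectifiability, and densities. *Ann. of Math.* **125** 537–643.

RHODES, R. and VARGAS, V. (2014). Gaussian multiplicative chaos and applications: a review. *Probab. Surv.* **11** 315–392.

STEIN, C. (1981). Estimation of the mean of a multivariate normal distribution. *Ann. Statist.* **9** 1135–1151.

VON BAHR, B. and ESSEEN, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. *Ann. Math. Statist.* **36** 299–303.

WU, Y. and VERDÚ, S. (2011). MMSE dimension. *IEEE Trans. Inform. Theory* **57** 4857–4879.
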